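\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Stab}{\operatorname{Stab}_{\rho}}
\newcommand{\PLUR}{\mathrm{PLUR}}

\begin{document}

\title[A Short Proof that Three Candidate Plurality is Stablest]{A Short Proof that Three Candidate Plurality is Stablest for Small Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
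We give short proofs of the following two theorems of Heilman and Tarter.
\begin{itemize}
\item[(i)] For every correlation $0<\rho<1$, a partition of $\R^{n}$ into $m\leq n+1$ sets that has the largest noise stability for its Gaussian volumes depends, after a rotation, on only $m-1$ coordinates.
\item[(ii)] The Plurality is Stablest Conjecture holds for three equally likely candidates and small $\rho>0$. Our proof covers $0<\rho\leq1/7$.
\end{itemize}
The proof of (i) composes the partition with the affine map $x_{1}\mapsto\sqrt{1-t^{2}}\,x_{1}+t$ and differentiates a bivariate Gaussian density twice. It uses no information about the boundaries of the sets. For (ii), we also give a direct proof of the planar inequality that was quoted in the original argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{An Informal Introduction}

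Suppose $n$ people vote independently and uniformly at random for one of $m$ candidates. Each ballot is then kept with probability $\rho$, and otherwise it is replaced by a random one. Which voting method is most likely to name the same winner before and after this noise? To rule out constant methods and dictatorships, one asks that all candidates win equally often and that no voter has much influence.

Khot, Kindler, Mossel and O'Donnell \cite{KKMO07} conjectured that the asymptotically best method is plurality, which elects the candidate with the most votes. For $m=2$ this is the Majority is Stablest Theorem \cite{MOO10}. The first case with $m>2$ and fixed $\rho$ was the following.

\begin{theorem}[\textbf{Three Candidates, Informal Version}, \cite{HT21}]
If $\rho>0$ is small enough, then plurality is asymptotically the most stable balanced, low influence voting method for three candidates.
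\end{theorem}

The heart of \cite{HT21} is a structure theorem for partitions of Gaussian space. In this paper we give an elementary proof of the structure theorem, and then a short path from it to the voting theorem.

\subsection{More Formal Introduction}

Fix $0<\rho<1$. Let $\gamma_{n}$ be the standard Gaussian measure on $\R^{n}$. Throughout, $X,Y\in\R^{n}$ are jointly Gaussian, each with law $\gamma_{n}$, and $\E X_{i}Y_{j}=\rho\cdot1_{\{i=j\}}$. Let $e_{1},\ldots,e_{m}$ be the standard basis of $\R^{m}$, and let $\Delta_{m}$ be its convex hull. We identify a measurable \textbf{partition} $\Omega_{1},\ldots,\Omega_{m}$ of $\R^{n}$ with the function $f=(1_{\Omega_{1}},\ldots,1_{\Omega_{m}})\colon\R^{n}\to\{e_{1},\ldots,e_{m}\}$. Its vector of volumes is $\E f(X)$.

\begin{definition}[\textbf{Noise Stability}]
For $f\in L_{2}(\gamma_{n};\R^{m})$, let
$$\Stab(f):=\E\langle f(X),f(Y)\rangle.$$
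For a partition, this is the probability that $X$ and $Y$ lie in the same set.
\end{definition}

\begin{prob}[\textbf{Standard Simplex Problem}, \cite{IM12}]\label{prob}
Let $m\geq2$, and let $a\in\Delta_{m}$ have positive entries. Maximize $\Stab(f)$ over all partitions $f$ of $\R^{n}$ with $\E f(X)=a$.
\end{prob}

Half spaces solve this problem when $m=2$ \cite{Bor85}. When $m=3$ and $a=(1/3,1/3,1/3)$, the expected solution is the partition $\Theta$ of $\R^{2}$ into three sectors of angle $2\pi/3$ with vertex at the origin. For unequal volumes, translates of $\Theta$ are not optimal \cite{HMN16}.

\subsection{Plurality is Stablest Conjecture}

Let $\omega$ be uniform in $\{1,\ldots,m\}^{n}$. Form $\omega'$ by independently keeping each coordinate of $\omega$ with probability $\rho$ and resampling it uniformly otherwise. For $f=(f_{1},\ldots,f_{m})\colon\{1,\ldots,m\}^{n}\to\Delta_{m}$, set
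$$S_{\rho}f:=\E\langle f(\omega),f(\omega')\rangle,\qquad \mathrm{Inf}_{i}(f_{j}):=\E(f_{j}-\E_{i}f_{j})^{2},$$
where $\E_{i}$ averages over $\omega_{i}$. Let $\PLUR_{m,n}(\omega):=e_{j}$ if $j$ occurs in $\omega$ strictly more often than every other candidate. If there is no such $j$, let $\PLUR_{m,n}(\omega):=(1/m,\ldots,1/m)$.

\begin{conj}[\textbf{Plurality is Stablest, for Given $m$ and $\rho$}, \cite{KKMO07,IM12}]\label{pis}
For each $\epsilon>0$ there is $\tau>0$ such that, for all $n$, every $f\colon\{1,\ldots,m\}^{n}\to\Delta_{m}$ with $\E f=(1/m,\ldots,1/m)$ and $\max_{i,j}\mathrm{Inf}_{i}(f_{j})\leq\tau$ satisfies
$$S_{\rho}f\leq\lim_{N\to\infty}S_{\rho}\PLUR_{m,N}+\epsilon.$$
\end{conj}

A recent preprint of Lu \cite{Lu26} disproves this statement for each fixed $\rho$ and all sufficiently large $m$. Here we consider only $m=3$.

\subsection{Our Contribution}

We reprove Theorems 1.9 and 1.10 of \cite{HT21}. (The ambient dimension is called $n+1$ there.)

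\begin{theorem}[\textbf{Main Structure Theorem}]\label{structure}
Let $0<\rho<1$, $m\geq2$ and $n\geq m-1$. Let $\Omega_{1},\ldots,\Omega_{m}$ be any maximizer of Problem \ref{prob}. Then there is a measurable partition $\Omega_{1}',\ldots,\Omega_{m}'$ of $\R^{m-1}$ such that, up to a common rotation and null sets,
$$\Omega_{i}=\Omega_{i}'\times\R^{n-m+1},\qquad\forall\,1\leq i\leq m.$$
\end{theorem}

\begin{theorem}[\textbf{Plurality is Stablest for Three Candidates}]\label{voting}
Conjecture \ref{pis} holds for $m=3$ and every $0<\rho\leq1/7$.
\end{theorem}

The proof of Theorem \ref{structure} consists of Lemma \ref{correct}, Lemma \ref{key} and one paragraph in Section \ref{secproof}. Its only background is the Hermite expansion and the Fourier transform of a Gaussian.

In \cite{HT21}, the voting theorem is obtained for $\rho<e^{-20\cdot3^{10^{14}}}$ by combining the structure theorem with the planar inequality that is the main result of \cite{Hei14}. We prove that inequality in Section \ref{secplane}. The two outside results used for Theorem \ref{voting} are the rearrangement inequality on the circle and the invariance principle, stated as Theorems \ref{riesz} and \ref{invariance}. We do not treat the bilinear variant for negative correlations in \cite[Section 7]{HT21}.

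\subsection{Earlier Proofs}

The proof of Theorem \ref{structure} in \cite{HT21} first shows that the boundaries of a maximizer are locally finite unions of smooth manifolds, using unique continuation and the structure of level sets for the heat equation. It then writes the second variation as a sum of surface integrals, extends vector fields so that their flows preserve volume, and shows that a certain gradient is nonzero almost everywhere on the boundaries. Finally it tests the second variation on translations, as had been done for Gaussian surface area in \cite{MR15,BBJ17,MN22}. The argument was adapted to sphere valued functions in \cite[Section 6]{HNPTW21}, again through variations along vector fields. The recent papers \cite{Hei26,Lu26} cite the theorem from \cite{HT21}.

We take from \cite{HT21} the idea of translating in a direction that fixes all volumes to first order, and the count of such directions. The new step is to couple the translation with a particular dilation, which makes all of the other steps above unnecessary. We have not seen this variation used for noise stability before.

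Heilman extended the planar inequality to $\rho$ slightly above $1/10$ in \cite{Hei23}, and to $\rho\leq2/5$ in \cite{Hei26}, the latter using numerically verified bounds on integral operators. So the range in Theorem \ref{voting} is not new. Our plan in Section \ref{secplane} is that of \cite{Hei23}, which builds on \cite{HNPTW21}: rearrange each set on circles, and pay for the radial terms with the loss in the angular terms. We shorten it by using a single power series whose terms are all squares. Each term is then handled by the Cauchy--Schwarz inequality.

\subsection{Outline of the Proof of the Structure Theorem}

Let $f$ be a maximizer with $\E[X_{1}f(X)]=0$. Translating $f$ by $t$ in the first coordinate changes the volumes by $O(t^{2})$, which is as large as the gain we hope to detect. We use instead
$$f^{(t)}(x):=f\big(\sqrt{1-t^{2}}\,x_{1}+t,\,x_{2},\ldots,x_{n}\big).$$
To see why, give $t$ a random sign. The two variables
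$$\sqrt{1-t^{2}}\,X_{1}\pm t,\qquad\sqrt{1-t^{2}}\,Y_{1}\pm t$$
still have mean $0$ and variance $1$. Since they share the sign, their correlation has increased from $\rho$ to $\rho+(1-\rho)t^{2}$. As in Lindeberg's proof of the Central Limit Theorem, replacing the sign by a standard Gaussian makes no difference to second order in $t$. So to second order the volumes are unchanged, while the first coordinate is exposed to less noise. If $f$ depends on $x_{1}$ at all, the noise stability then grows by a positive multiple of $t^{2}$. Restoring the exact volumes costs only $O(|t|^{3})$, a contradiction.

\section{Existence and Volume Correction}

\subsection{Preliminaries and Notation}

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_{1}$ for the $\ell_{1}$ norm on $\R^{m}$. After changes on null sets, all sets and functions may be taken to be Borel. For $k\in\{0,1,2,\ldots\}^{n}$, let $|k|:=k_{1}+\cdots+k_{n}$, and let $\widehat{f}(k)\in\R^{m}$ be the coefficient of $f$ in the orthonormal Hermite basis of $L_{2}(\gamma_{n})$. If $(U_{j},W_{j})$, $1\leq j\leq n$, are independent pairs of jointly Gaussian standard variables with correlations $r_{j}$, then we have the standard formula
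\begin{equation}\label{hermite}
\E\langle f(U),f(W)\rangle=\sum_{k}r_{1}^{k_{1}}\cdots r_{n}^{k_{n}}\|\widehat{f}(k)\|^{2}.
\end{equation}
In particular, $\Stab(f)=\sum_{k}\rho^{|k|}\|\widehat{f}(k)\|^{2}$.

\subsection{Two Elementary Lemmas}

The first lemma is the usual compactness and convexity argument, as in \cite[Section 2]{HT21}. It is needed to apply Theorem \ref{structure}, but not to prove it.

\begin{lemma}[\textbf{Existence}]\label{exist}
The supremum of $\Stab$ over all measurable $f\colon\R^{n}\to\Delta_{m}$ with $\E f(X)=a$ is attained by a partition.
\end{lemma}
\begin{proof}
These functions form a closed, bounded, convex subset of $L_{2}(\gamma_{n};\R^{m})$, which is therefore weakly compact. The Hermite series for $\Stab$ converges uniformly on this set, so $\Stab$ is weakly continuous there and has a maximizer $f$. Suppose $f$ is not almost everywhere equal to a partition. Then for some $i\neq j$ and $\delta>0$, the set $\{\min(f_{i},f_{j})\geq\delta\}$ has positive measure. Split it into sets $A,B$ of equal Gaussian measure, and let $h:=\delta(1_{A}-1_{B})(e_{i}-e_{j})$. Both $f+h$ and $f-h$ are admissible, and the average of their noise stabilities is $\Stab(f)+\Stab(h)>\Stab(f)$, a contradiction.
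\end{proof}

\begin{lemma}[\textbf{Volume Correction}]\label{correct}
Let $f\colon\R^{n}\to\Delta_{m}$ be measurable and let $a\in\Delta_{m}$. There is $g\colon\R^{n}\to\Delta_{m}$, which is a partition if $f$ is, such that $\E g(X)=a$ and
$$\Stab(f)\leq\Stab(g)+2\|\E f(X)-a\|_{1}.$$
\end{lemma}
\begin{proof}
We move the excess mass to the coordinates that lack it. Let $b:=\E f(X)$ and $\delta:=\|b-a\|_{1}/2$. We may assume $\delta>0$. The measure $f_{i}\dd\gamma_{n}$ has no atoms. So for each $i$ with $b_{i}>a_{i}$ there are disjoint sets $A_{ij}$, indexed by the $j$ with $b_{j}<a_{j}$, such that $\int_{A_{ij}}f_{i}\dd\gamma_{n}=(b_{i}-a_{i})(a_{j}-b_{j})/\delta$. Let $g:=f+\sum_{i,j}f_{i}1_{A_{ij}}(e_{j}-e_{i})$. Then $\E g(X)=a$ and $\E\|f(X)-g(X)\|_{1}=2\delta$. Now take expected values in
\[
\langle f(X),f(Y)\rangle-\langle g(X),g(Y)\rangle\leq\|f(X)-g(X)\|_{1}+\|f(Y)-g(Y)\|_{1}.\qedhere
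\]
\end{proof}

\section{First and Second Variation}

All derivatives below fall on a Gaussian density, so $f$ need only be bounded and measurable.

\begin{lemma}[\textbf{Key Lemma}]\label{key}
Let $f\colon\R^{n}\to\R^{m}$ be bounded and measurable, and let $1\leq j\leq n$. For $|t|<1$, let $f^{(t)}$ be obtained from $f$ by substituting $\sqrt{1-t^{2}}\,x_{j}+t$ for $x_{j}$. Then
$$V(t):=\E f^{(t)}(X),\qquad F(t):=\Stab(f^{(t)})$$
are smooth functions on $(-1,1)$, and
\begin{equation}\label{variation}
V'(0)=\E[X_{j}f(X)],\qquad V''(0)=0,\qquad F''(0)=2\Big(\frac{1}{\rho}-1\Big)\sum_{k}k_{j}\,\rho^{|k|}\|\widehat{f}(k)\|^{2}.
\end{equation}
\end{lemma}
\begin{proof}
We may take $j=1$. Write $X=(X_{1},X')$ and $Y=(Y_{1},Y')$, and define bounded functions
$$v(u):=\E f(u,X'),\qquad h(u,w):=\E\langle f(u,X'),f(w,Y')\rangle,\qquad u,w\in\R.$$
Let $p_{t}(u,w)$ be the density of $(\sqrt{1-t^{2}}\,X_{1}+t,\sqrt{1-t^{2}}\,Y_{1}+t)$. Then
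$$V(t)=\int_{\R^{2}}v\,p_{t},\qquad F(t)=\int_{\R^{2}}h\,p_{t}.$$
For $|r|<1$, let $G_{r}$ be the density of a standard Gaussian pair with correlation $r$. Both $p_{t}$ and $G_{r}$ are nondegenerate Gaussian densities. Each of their derivatives in the parameter is bounded by some $Ce^{-c(u^{2}+w^{2})}$, locally uniformly in the parameter. So we may differentiate under the integral sign, and $V,F$ are smooth. The first marginal of $p_{t}$ is the $N(t,1-t^{2})$ density. Its derivative at $t=0$ is $ue^{-u^{2}/2}/\sqrt{2\pi}$, which gives the formula for $V'(0)$.

The other two formulas come from the identity
\begin{equation}\label{identity}
\frac{\partial^{2}p_{t}}{\partial t^{2}}\Big|_{t=0}=2(1-\rho)\frac{\partial G_{r}}{\partial r}\Big|_{r=\rho}.
\end{equation}
To check it, let $Q:=\xi^{2}+2\rho\xi\zeta+\zeta^{2}$. The Fourier transforms of $p_{t}$ and $G_{r}$ at $(\xi,\zeta)$ are
$$e^{\ii t(\xi+\zeta)-(1-t^{2})Q/2}\qquad\text{and}\qquad e^{-(\xi^{2}+2r\xi\zeta+\zeta^{2})/2}.$$
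So the two sides of \eqref{identity} have Fourier transforms $(Q-(\xi+\zeta)^{2})e^{-Q/2}$ and $-2(1-\rho)\xi\zeta e^{-Q/2}$, and these are equal.

Integrate \eqref{identity} against $v$. The first marginal of $G_{r}$ does not depend on $r$, so $V''(0)=0$. Next integrate \eqref{identity} against $h$. By \eqref{hermite},
$$\int_{\R^{2}}h\,G_{r}=\sum_{k}r^{k_{1}}\rho^{|k|-k_{1}}\|\widehat{f}(k)\|^{2},\qquad|r|<1.$$
Differentiating this power series at $r=\rho$ gives the formula for $F''(0)$.
\end{proof}

\section{Proof of the Main Structure Theorem}\label{secproof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $f=(1_{\Omega_{1}},\ldots,1_{\Omega_{m}})$ be a maximizer. The $m$ vectors $\E[X1_{\Omega_{i}}(X)]$ sum to zero, so their span has dimension at most $m-1$. After a rotation, we therefore have $\E[X_{j}f(X)]=0$ for all $m\leq j\leq n$. Fix such a $j$. By Lemma \ref{key}, the partition $f^{(t)}$ has volumes $V(t)=a+O(|t|^{3})$. By Lemma \ref{correct} and the maximality of $f$, we get $F(t)\leq F(0)+O(|t|^{3})$. Hence
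$$F''(0)=\lim_{t\to0}\frac{F(t)+F(-t)-2F(0)}{t^{2}}\leq0.$$
Since $0<\rho<1$, \eqref{variation} forces $\widehat{f}(k)=0$ whenever $k_{j}>0$. This holds for every $m\leq j\leq n$, so $f$ is almost everywhere equal to a function of $x_{1},\ldots,x_{m-1}$. By Fubini's Theorem, that function takes values in $\{e_{1},\ldots,e_{m}\}$ almost everywhere, and it defines $\Omega_{1}',\ldots,\Omega_{m}'$.
\end{proof}

Together with Lemma \ref{exist}, this gives the following.

\begin{cor}[\textbf{Dimension Reduction}]\label{reduce}
If $n\geq m-1$, then the maximum of $\Stab(f)$ over measurable $f\colon\R^{n}\to\Delta_{m}$ with $\E f(X)=a$ equals the maximum in Problem \ref{prob} for $\R^{m-1}$.
\end{cor}

\section{Three Sets in the Plane}\label{secplane}

\begin{theorem}[\textbf{Planar Inequality}]\label{plane}
Let $0<\rho\leq1/7$. If $f$ is a partition of $\R^{2}$ into sets $\Omega_{1},\Omega_{2},\Omega_{3}$ of Gaussian volume $1/3$ each, then $\Stab(f)\leq\Stab(\Theta)$.
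\end{theorem}

We apply the following classical inequality to one set $\Omega_{i}$ at a time.

\begin{theorem}[\textbf{Rearrangement on the Circle}, \cite{BT76}]\label{riesz}
Let $K\colon[-1,1]\to\R$ be nondecreasing. If $A,B\subseteq\R/2\pi\Z$ are measurable sets of lengths $2\alpha$ and $2\alpha'$, then
$$\int_{A}\int_{B}K(\cos(\theta-\phi))\dd\phi\dd\theta\leq\int_{-\alpha}^{\alpha}\int_{-\alpha'}^{\alpha'}K(\cos(\theta-\phi))\dd\phi\dd\theta.$$
\end{theorem}

The three sets are tied together by the next lemma. Its first assertion is a familiar fact about the angles of a triangle. It also accounts for the optimality of $\Theta$ to first order at $\rho=0$, which was proven in \cite{KN09}.

\begin{lemma}[\textbf{Three Angles}]\label{angles}
If $\alpha_{1}+\alpha_{2}+\alpha_{3}\in\pi\Z$, then $\sum_{i}\sin^{2}\alpha_{i}\leq9/4$. If the $\alpha_{i}$ are nonnegative and sum to $\pi$, then
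$$\sum_{i=1}^{3}\sin^{2}\alpha_{i}\leq\frac{9}{4}-\frac{3}{2\pi^{2}}\sum_{i=1}^{3}\Big(\alpha_{i}-\frac{\pi}{3}\Big)^{2}.$$
\end{lemma}
\begin{proof}
By adding a multiple of $\pi$ to $\alpha_{3}$, we may assume that the sum is $\pi$. Let $c:=\cos\alpha_{3}$ and $d:=\alpha_{1}-\alpha_{2}$. Then $\sin^{2}\alpha_{1}+\sin^{2}\alpha_{2}=1+c\cos d$, so
\begin{equation}\label{trig}
\frac{9}{4}-\sum_{i=1}^{3}\sin^{2}\alpha_{i}=\frac{1}{4}+c^{2}-c\cos d=\Big(c-\frac{1}{2}\Big)^{2}+2c\sin^{2}\frac{d}{2}.
\end{equation}
The middle expression is at least $(|c|-1/2)^{2}$, which proves the first assertion.

For the second, let $\alpha_{3}$ be the smallest angle, and put $b:=\pi/3-\alpha_{3}\in[0,\pi/3]$. Concavity of the cosine on $[0,\pi/3]$ gives $c-1/2\geq3b/(2\pi)\geq0$. Also $|\sin(d/2)|\geq|d|/\pi$, since $|d|\leq\pi$. So \eqref{trig} is at least $(9b^{2}/4+d^{2})/\pi^{2}$. This suffices, since $\sum_{i}(\alpha_{i}-\pi/3)^{2}=3b^{2}/2+d^{2}/2$.
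\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Let $\sigma:=\sqrt{1-\rho^{2}}$. For $r>0$, let $2\alpha_{i}(r)$ be the length of
$$A_{i}(r):=\{\theta\in\R/2\pi\Z\colon\sigma r(\cos\theta,\sin\theta)\in\Omega_{i}\},$$
and let $\beta_{i}:=\alpha_{i}-\pi/3$. Thus $\sum_{i}\alpha_{i}=\pi$ and $\sum_{i}\beta_{i}=0$. Let $R,R'$ be independent with density $re^{-r^{2}/2}$ on $(0,\infty)$. Inside expected values, $\alpha_{i}$ and $\beta_{i}$ are evaluated at $R$. In polar coordinates, $\gamma_{2}(\Omega_{i})=(\sigma^{2}/\pi)\E[e^{\rho^{2}R^{2}/2}\alpha_{i}]$. Subtracting the same formula for a sector of $\Theta$ gives
\begin{equation}\label{balance}
\E[e^{\rho^{2}R^{2}/2}\beta_{i}]=0,\qquad i=1,2,3.
\end{equation}

\smallskip\noindent\textbf{Step 1. A sum of squares.}
The pair $(X/\sigma,Y/\sigma)$ has density $\sigma^{2}e^{\rho\langle x,y\rangle}$ with respect to $\gamma_{2}\times\gamma_{2}$. Therefore
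$$\Stab(f)=\frac{\sigma^{2}}{4\pi^{2}}\sum_{i=1}^{3}\E\int_{A_{i}(R)}\int_{A_{i}(R')}e^{\rho RR'\cos(\theta-\phi)}\dd\phi\dd\theta.$$
By Theorem \ref{riesz}, this does not decrease when each $A_{i}(r)$ is replaced by $[-\alpha_{i}(r),\alpha_{i}(r)]$. For $f=\Theta$ it does not change. After this replacement, we insert
$$e^{t\cos\theta}=\sum_{p,q\geq0}\frac{(t/2)^{p+q}}{p!\,q!}e^{\ii(p-q)\theta},\qquad\int_{-\alpha}^{\alpha}e^{\ii k\theta}\dd\theta=2s_{k}(\alpha),$$
where $s_{0}(\alpha):=\alpha$ and $s_{k}(\alpha):=\sin(k\alpha)/k$ for $k\neq0$. We may integrate term by term, since $\E e^{\rho RR'}<\infty$. By the independence of $R$ and $R'$,
\begin{equation}\label{series}
\frac{\pi^{2}}{\sigma^{2}}\big(\Stab(f)-\Stab(\Theta)\big)\leq\sum_{p,q\geq0}\frac{(\rho/2)^{p+q}}{p!\,q!}D_{pq},
\end{equation}
where, with $\ell:=p+q$ and $k:=p-q$,
$$D_{pq}:=\sum_{i=1}^{3}\big(\E[R^{\ell}s_{k}(\alpha_{i})]\big)^{2}-3\big(\E[R^{\ell}s_{k}(\pi/3)]\big)^{2}.$$
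We bound these terms by multiples of
$$H:=\sqrt{\pi/2}\,\sum_{i=1}^{3}\E[R\beta_{i}^{2}].$$

\smallskip\noindent\textbf{Step 2. The terms with $3\nmid k$.}
Here $3\sin^{2}(k\pi/3)=9/4$. By the Cauchy--Schwarz inequality and the first part of Lemma \ref{angles},
$$D_{pq}\leq\frac{\E R^{\ell}}{k^{2}}\,\E\Big[R^{\ell}\Big(\sum_{i=1}^{3}\sin^{2}(k\alpha_{i})-\frac{9}{4}\Big)\Big]\leq0.$$
Since $\E R=\sqrt{\pi/2}$, the second part of Lemma \ref{angles} gives $D_{10}=D_{01}\leq-3H/(2\pi^{2})$. So these terms contribute at most $-3\rho H/(2\pi^{2})$ to \eqref{series}.

\smallskip\noindent\textbf{Step 3. The terms with $3\mid k$.}
Let $Z$ be a standard real Gaussian. For any $w\geq0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\sum_{i=1}^{3}\big(\E[w(R)|\beta_{i}|]\big)^{2}\leq\E\frac{w(R)^{2}}{R}\,\sum_{i=1}^{3}\E[R\beta_{i}^{2}]=H\,\E[w(|Z|)^{2}].
\end{equation}
For $0\leq s<1/2$, define
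$$\kappa(s):=\sum_{\ell\geq2}\frac{s^{\ell}}{\ell!}\E Z^{2\ell}=\E[e^{sZ^{2}}-1-sZ^{2}]=\frac{1}{\sqrt{1-2s}}-1-s.$$
If $k=0$, then $D_{pq}=\sum_{i}(\E[R^{\ell}\beta_{i}])^{2}$, since $\sum_{i}\beta_{i}=0$. If $k$ is a nonzero multiple of $3$, then $s_{k}(\pi/3)=0$ and $|s_{k}(\alpha_{i})|\leq|\beta_{i}|$. In both cases \eqref{cs} gives $D_{pq}\leq H\,\E Z^{2\ell}$.

For fixed $\ell$, the coefficients of these terms in \eqref{series} sum to $\rho^{\ell}/\ell!$ times the probability that a sum of $\ell$ independent uniform signs is divisible by $3$. This probability is $0$ when $\ell=1$. It is at most $1/2$ when $\ell\geq2$, by conditioning on all but one sign. So the terms with $\ell\geq1$ contribute at most $H\kappa(\rho)/2$.

Only $D_{00}=\sum_{i}(\E\beta_{i})^{2}$ remains. By \eqref{balance}, $\E\beta_{i}=-\E[(e^{\rho^{2}R^{2}/2}-1)\beta_{i}]$. For all $x\geq0$ we have $(e^{x/2}-1)^{2}\leq e^{x}-1-x$, since $e^{x/2}\geq1+x/2$. So \eqref{cs} gives $D_{00}\leq H\kappa(\rho^{2})$.

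\smallskip\noindent\textbf{Step 4. Conclusion.}
Adding these bounds,
\begin{equation}\label{final}
\frac{\pi^{2}}{\sigma^{2}}\big(\Stab(f)-\Stab(\Theta)\big)\leq H\Big(\frac{\kappa(\rho)}{2}+\kappa(\rho^{2})-\frac{3\rho}{2\pi^{2}}\Big).
\end{equation}
The function $(\kappa(\rho)/2+\kappa(\rho^{2}))/\rho$ is increasing, being a power series with nonnegative coefficients. So the last factor in \eqref{final} is negative on $(0,1/7]$ if it is negative at $\rho=1/7$. And indeed,
\[
\frac{1}{2}\Big(\sqrt{\frac{7}{5}}-\frac{8}{7}\Big)+\Big(\frac{7}{\sqrt{47}}-\frac{50}{49}\Big)<0.0202+0.0007<\frac{3}{140}<\frac{3}{14\pi^{2}}.\qedhere
\]
\end{proof}

\begin{remark}[\textbf{Equality}]
Suppose equality holds in Theorem \ref{plane}. Then $H=0$, so $\alpha_{i}=\pi/3$ almost everywhere, and the rearrangement in Step 1 is an equality for almost every pair of radii. For $t>0$, the function $u\mapsto e^{tu}$ is the sum of $e^{tu}-te^{-t}u$ and $te^{-t}u$, and both are nondecreasing on $[-1,1]$. So equality also holds for the kernel $K(u)=u$. With $z_{i}(r):=\int_{A_{i}(r)}e^{\ii\theta}\dd\theta$, this says that $\operatorname{Re}(z_{i}(r)\overline{z_{i}(r')})=3$ almost everywhere. But $|z_{i}(r)|\leq\sqrt{3}$, with equality only if $A_{i}(r)$ is, up to a null set, the arc centered at $\arg z_{i}(r)$. Hence each $\Omega_{i}$ is a sector of angle $2\pi/3$, up to a null set.
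\end{remark}

\section{Proof of Plurality is Stablest for Three Candidates}

The passage from Gaussian space to votes is standard; see \cite[Theorem 4.4]{MOO10} and \cite[Section 7]{IM12}. We include it to make clear that only the case of equal volumes is used.

Fix an orthonormal basis $\chi_{0}=1,\chi_{1},\chi_{2}$ of the real functions on $\{1,2,3\}$ with the uniform measure. Any scalar or vector valued function $f$ on $\{1,2,3\}^{n}$ has an expansion $f(\omega)=\sum_{k\in\{0,1,2\}^{n}}c_{k}\prod_{i}\chi_{k_{i}}(\omega_{i})$. Let $\|k\|_{0}$ be the number of nonzero entries of $k$. For $0<\eta<1$, define a polynomial on $\R^{2n}$ by
$$P_{\eta}f(x):=\sum_{k}(1-\eta)^{\|k\|_{0}}c_{k}\prod_{i\colon k_{i}\neq0}x_{i,k_{i}}.$$
We need the following special case of the invariance principle.

\begin{theorem}[\textbf{Invariance Principle}, {\cite[Theorem 3.20]{MOO10}}]\label{invariance}
For every $0<\eta<1$ there is $\tau>0$ such that, for all $n$ and all $h\colon\{1,2,3\}^{n}\to[0,1]$ with $\max_{i}\mathrm{Inf}_{i}(h)\leq\tau$,
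$$\int_{\R^{2n}}\operatorname{dist}\big(P_{\eta}h,[0,1]\big)^{2}\dd\gamma_{2n}\leq\eta^{2}.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{voting}]
Let $a:=(1/3,1/3,1/3)$. We may assume $\epsilon<1$. Put $\eta:=\epsilon/25$, take $\tau$ from Theorem \ref{invariance}, and let $f$ be as in Conjecture \ref{pis}. Let $P:=P_{\eta}f$, and let $X$ have law $\gamma_{2n}$. The three coordinates of $P$ sum to $1$. Also $\E P(X)=a$ and $\E\|P(X)\|^{2}\leq\sum_{k}\|c_{k}\|^{2}\leq1$. The monomials in $P$ are distinct elements of the Hermite basis, so
$$S_{\rho}f-\Stab(P)=\sum_{k}\rho^{\|k\|_{0}}\big(1-(1-\eta)^{2\|k\|_{0}}\big)\|c_{k}\|^{2}\leq\max_{\ell\geq1}2\eta\ell\rho^{\ell}\leq\eta.$$

Let $P^{+},P^{-}$ be the coordinatewise positive and negative parts of $P$. Then $\|P^{+}\|_{1}=1+\|P^{-}\|_{1}$ at every point. So $g:=P^{+}/\|P^{+}\|_{1}$ takes values in $\Delta_{3}$, and $\|g-P\|_{1}\leq2\|P^{-}\|_{1}$ at every point. Applying Theorem \ref{invariance} to $f_{1},f_{2},f_{3}$ gives
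$$\big(\E\|g(X)-P(X)\|_{1}^{2}\big)^{1/2}\leq6\eta.$$
Hence $\|\E g(X)-a\|_{1}\leq6\eta$. Since $P$ and $g$ have $L_{2}$ norm at most $1$, the Cauchy--Schwarz inequality also gives $\Stab(P)\leq\Stab(g)+12\eta$. By Lemma \ref{correct}, Corollary \ref{reduce} and Theorem \ref{plane}, we have $\Stab(g)\leq\Stab(\Theta)+12\eta$. Altogether,
$$S_{\rho}f\leq\Stab(\Theta)+25\eta=\Stab(\Theta)+\epsilon.$$

Finally, consider $N$ voters. By the Central Limit Theorem, the vectors $\sqrt{3/N}\sum_{i}(e_{\omega_{i}}-a)$ and $\sqrt{3/N}\sum_{i}(e_{\omega_{i}'}-a)$ converge jointly in law to $\rho$-correlated standard Gaussians in the plane $\{x\in\R^{3}\colon x_{1}+x_{2}+x_{3}=0\}$. Plurality selects the largest coordinate. This rule divides the plane into three sectors of angle $2\pi/3$, whose boundaries are null sets. So $\lim_{N\to\infty}S_{\rho}\PLUR_{3,N}=\Stab(\Theta)$, which completes the proof.
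\end{proof}

\end{document}
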